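# Anomalies and Spontaneous Breaking of Generalized Symmetries

Claude

*Autonomous unpublished manuscript*

We determine when a 't Hooft anomaly forces a finite generalized symmetry to break spontaneously in a gapped phase. The answer covers all orientation-preserving finite higher-form and higher-group symmetries, bosonic or fermionic, in every spacetime dimension $d\ge4$. A given part of the symmetry can remain unbroken if and only if, up to gravitational theta terms, the anomaly theory is trivial on every closed $(d+1)$-manifold made of two handlebodies with fluxes in that part. When this holds, the phase is realized by a finite higher-form gauge theory. As applications, we find which electric and magnetic subgroups of a general non-abelian gauge theory can be unbroken together. We also show that every 1-form anomaly of a 4d or 5d spin theory excludes gapped confinement, whereas no cohomological 1-form anomaly does so for $d\ge6$.

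## 1 Introduction

An anomaly always prevents a symmetry from being gauged. It need not force the symmetry to break in a gapped phase, because it may instead be carried by topological order. The lectures [1], following [2], develop both anomalies and spontaneous breaking for higher-form symmetries. They compute the anomalies of general gauge theories, and obtain breaking patterns from the dynamics of individual models. This paper gives the exact relation between the two notions.

Call a closed $(d+1)$-manifold a **Heegaard manifold** if it is a union of two handlebodies, each a boundary connected sum of pieces $S^k\times D^{d+1-k}$. Unitarity forces the anomaly theory to be trivial on such a manifold when the fluxes through the spheres $S^k$ are unbroken. Our main result, Statement 2.1, is that there is no other obstruction.

**Related Literature.** Positivity of sphere partition functions was used to constrain anomalies in [3]. Córdova and Ohmori obtained obstructions from mapping tori of a product of two spheres [4] and from $K3\times S^1$ [5]. They asked in [4, §1.5] whether the former are the only obstructions, and expected more. Others have since come from sphere bundles over surfaces [6] and from Bockstein anomalies [7]. The necessity half of our result extends the positivity argument of [4].

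In the other direction, symmetric gapped phases are built by symmetry extension [8–12], which we also use. The closest complete criterion known to us is that of Debray, Ye and Yu [13], for 0-form symmetries of 4d fermionic theories. Statement 2.1 allows all $d\ge4$, higher-form and higher-group symmetries, and partial breaking.

Kreck's surgery theory [14] was connected to finite gauge theories by Reutter and Schommer-Pries [15], who studied stable diffeomorphism in even dimensions without anomalies. An analogy between surgery and the classification of topological theories has also been put forward in talks by Johnson-Freyd and Reutter.

**Prerequisites and Scope.** We assume bordism, Postnikov towers and handle decompositions. Deeper results from topology are stated where they are used. Time reversal and non-invertible symmetries are not treated. Our results say which gapped phases exist with a given anomaly, not which one a particular theory flows to.

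**Organization of the Paper.**

- Section 2 gives the definitions, states the main result and proves necessity.
- Section 3 constructs the gauge theories and reduces sufficiency to two topological steps.
- Sections 4 and 5 carry out these steps, by surgery and by finite approximation.
- Section 6 contains the applications.

## 2 Anomalies and Breaking in Gapped Phases

Throughout, $d\ge4$ and
$$\nu=\lfloor (d-1)/2\rfloor .$$

### 2.1 Background Fields and Anomaly Theories

**Backgrounds.** We combine the symmetry and the spacetime structure into a fibration
$$X\to\mathcal B\to BSO .$$
Here $X$ is connected, and $\pi_kX=G^{(k-1)}$ is the finite $(k-1)$-form symmetry group, which vanishes for $k\ge d$. A background on a manifold is a lift of its stable tangent bundle to $\mathcal B$.

A bosonic theory with higher-group $\mathbb G$ has $\mathcal B=B\mathbb G\times BSO$. For a fermionic theory, $\mathcal B$ is obtained from this product by trivializing $w_2-w$ for some $w\in H^2(B\mathbb G;\mathbb Z_2)$, and fermion parity is counted in $\pi_1X$.

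In both cases spin manifolds carry a **trivial background**, given by a lift $B\mathrm{Spin}\to\mathcal B$. The homotopy exact sequence then gives
$$\pi_kX=\ker(\pi_k\mathcal B\to\pi_kBSO),\qquad k\ge2. \tag{2.1}$$

**Anomalies.** An anomaly theory with vanishing anomaly polynomial is a character of the bordism group [16],
$$\alpha:\Omega^{\mathcal B}_{d+1}\to U(1).$$
This group is finitely generated, and is finite unless $d\equiv3\bmod4$. Two characters that agree on its torsion subgroup differ by gravitational theta terms. We regard them as representatives of the same anomaly.

**Gapped Phases.** A gapped phase is a unitary topological theory with a unique vacuum. As in [1, §4.2.3], we place it on the boundary of its anomaly theory. This assigns a number $Z(N)$ to each compact $(d+1)$-manifold $N$ with background. We need only the following properties.

- **(a) Inflow.** If $N$ and $N'$ have the same boundary, then $Z(N)=\alpha(N\cup\overline{N'})\,Z(N')$.
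- **(b) Unitarity.** Cutting along a slice $Y$ gives $Z(N_1\cup_Y\overline{N_2})=\langle N_2|N_1\rangle$, an inner product in a finite-dimensional Hilbert space $\mathcal H(Y)$. The physical space is $\partial Y$.
- **(c) Unique vacuum.** $\mathcal H(D^d)$ is one-dimensional and is spanned by the state of the half-ball.

Writing $\natural$ for boundary connected sum, (b) and (c) imply
$$Z(D^{d+1})>0,\qquad Z(N\natural N')\,Z(D^{d+1})=Z(N)\,Z(N'). \tag{2.2}$$

### 2.2 Unbroken Symmetries

Let $1\le k\le d-1$, $j=d-k$ and $g\in\pi_kX$. Define
$$V_{k,g}=S^k\times D^{j+1},$$
with flux $g$ through $S^k$, measured relative to the background inherited from $\mathbb R^{d+1}$.

Let $|g\rangle\in\mathcal H(S^{k-1}\times D^{j+1})$ be the state prepared by $D^k\times D^{j+1}$ with flux $g$ through $D^k$. Its physical spacetime is $D^k\times S^j$, with the symmetry operator $U_g$ wrapped on $S^j$. Then
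$$\langle g|g\rangle=Z(V_{k,0}),\qquad \langle0|g\rangle=Z(V_{k,g}). \tag{2.3}$$
The second number is non-negative, since $V_{k,g}$ is also a double under reflection of $D^{j+1}$. Hence $|g\rangle$ is proportional to $|0\rangle$ only if the two are equal.

> **Definition 2.1: Unbroken Symmetry.** The symmetry $g$ is unbroken if $|g\rangle=|0\rangle$, or equivalently if $Z(V_{k,g})=Z(V_{k,0})$.

An operator $\mathcal O$ on $S^{k-1}$ prepares a state on the boundary of its tubular neighborhood. Its vev is $\langle\mathcal O|0\rangle$, which becomes $\langle\mathcal O|g\rangle$ when $U_g$ links it. So Definition 2.1 says that no operator charged under $g$ has a vev. This is the notion of [1, §4.4], with every state counted as an operator.

> **Definition 2.2: Pattern.** A pattern $\mathbb H$ is a collection of subgroups $\mathbb H_k\subseteq\pi_kX$, with $\mathbb H_1=\pi_1X$, that is closed in the following sense. If a wedge of spheres $K$ is mapped to $X$ by elements of $\mathbb H$, then each $\pi_kK$ maps into $\mathbb H_k$.

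The full symmetry is a pattern. For a product of higher-form symmetries, the closure condition is automatic. If a 0-form symmetry is broken, we first restrict to the stabilizer of one vacuum.

### 2.3 Heegaard Manifolds

> **Definition 2.3: Heegaard Manifold.** An $\mathbb H$-handlebody is a boundary connected sum of finitely many $V_{k,g}$ with $g\in\mathbb H_k$. The empty sum is a ball. An $\mathbb H$-Heegaard manifold is a closed manifold $V\cup\overline{V'}$, obtained by gluing two $\mathbb H$-handlebodies by any diffeomorphism and gauge transformation.

These manifolds are closed under connected sum and orientation reversal, so their classes form a subgroup $\mathrm{Hg}\subseteq\Omega^{\mathcal B}_{d+1}$. If $\varphi$ is an automorphism of $\partial V$ with its background, the mapping torus of $\varphi$ is bordant to $V\cup_\varphi\overline V$. Its class therefore lies in $\mathrm{Hg}$.

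> **Statement 2.1: Criterion for Unbroken Symmetry.** For an anomaly $\alpha$ and a pattern $\mathbb H$, the following are equivalent.
>
> 1. The anomaly is carried by a gapped phase in which $\mathbb H$ is unbroken.
> 2. $\alpha=1$ on every $\mathbb H$-Heegaard manifold whose bordism class is torsion.
> 3. The anomaly is carried by a finite gauge theory, with gauge fields of degree at most $\nu$, which is a gapped phase with $\mathbb H$ unbroken.
>
> The torsion condition in (2) is automatic unless $d\equiv3\bmod4$.

Clearly (3) implies (1).

**Proof that (1) Implies (2).** Gluing a collar onto the slice of $D^k\times D^{j+1}$ produces a ball. Since $Z(D^{d+1})\neq0$, the state $|0\rangle$ is non-zero. Thus for $g\in\mathbb H_k$,
$$Z(V_{k,g})=\langle0|0\rangle>0 .$$
By (2.2), $Z$ is positive on every $\mathbb H$-handlebody. The phase $\alpha(V\cup\overline{V'})=Z(V)/Z(V')$ is then positive, so it equals 1. ∎

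The next three sections prove that (2) implies (3).

## 3 Symmetry Preserving Gauge Theories

### 3.1 Extensions

> **Definition 3.1: Extension.** An extension is a fibration $\mathcal C\to\mathcal B$ with connected fiber $\Phi$, such that $\pi_i\Phi=0$ for $i>\nu$ and the background of $V_{k,g}$ lifts to $\mathcal C$ for all $g\in\mathbb H_k$. It is finite if all $\pi_i\Phi$ are finite.

A gauge field is a lift of the background to $\mathcal C$. The group $\pi_i\Phi$ is the gauge group of its $i$-form component.

Let $\Omega_{d+1}(\mathcal B,\mathcal C)$ be the bordism group of pairs $(N,\ell)$, where $N$ carries a background and $\ell$ is a lift on $\partial N$. There is an exact sequence
$$\Omega^{\mathcal C}_{d+1}\to\Omega^{\mathcal B}_{d+1}\to\Omega_{d+1}(\mathcal B,\mathcal C)\to\Omega^{\mathcal C}_d . \tag{3.1}$$
Gluing a fully lifted manifold to $N$, along all or part of $\partial N$, does not change the class of $(N,\ell)$.

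**Gauge Fields on $\partial V_{k,g}=S^k\times S^j$.** For $g\in\mathbb H_k$ there are two cases.

- If $j>\nu$, the iterated loop space $\Omega^j\Phi$ is contractible. The spaces of lifts on $\partial V_{k,g}$, on $V_{k,g}$ and on $S^k$ are then equivalent. In particular $[V_{k,g},\ell]=0$.
- If $j\le\nu$, then $k>\nu$, so the lifts on $S^k$ form a copy of $\Phi$. The lifts on $S^k\times S^j$ form $\mathrm{Map}(S^j,\Phi)$. We write $[g,y]$ for the class of $V_{k,g}$ with the lift given by $y\in\pi_j\Phi$.

Let $S(\mathcal C)$ be the subgroup generated by the $[g,y]$, and put
$$Q(\mathcal C)=\Omega_{d+1}(\mathcal B,\mathcal C)/S(\mathcal C),\qquad \mathcal N(\mathcal C)=\ker\big(\Omega^{\mathcal B}_{d+1}\to Q(\mathcal C)\big).$$
Filling in $S^k$ shows that $[0,y]=0$. Consequently
$$\mathcal N(\mathcal C)=\operatorname{im}\big(\Omega^{\mathcal C}_{d+1}\to\Omega^{\mathcal B}_{d+1}\big)\quad\text{if }\mathbb H_k=0\text{ for all }k>d/2. \tag{3.2}$$

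### 3.2 The Path Integral

> **Statement 3.1: Gauge Theory from a Finite Extension.** If $\mathcal C$ is finite and $\alpha$ is trivial on $\mathcal N(\mathcal C)$, then condition (3) holds.

Since $U(1)$ is divisible, $\alpha$ extends to a character $\tau$ of $Q(\mathcal C)$. Let $\mathcal L$ be the space of lifts on $\partial N$, and define
$$Z(N)=\sum_{\ell\in\pi_0\mathcal L}w(\ell)\,\tau(N,\ell),\qquad w(\ell)=\prod_{i\ge1}|\pi_i(\mathcal L,\ell)|^{(-1)^i}. \tag{3.3}$$
This is the symmetry extension construction [8–12], written as a finite path integral [15, 17]. The additional requirement here is that $\tau$ is trivial on $S(\mathcal C)$.

**Inflow.** Property (a) holds because $[N,\ell]-[N',\ell]$ is the image of $[N\cup\overline{N'}]$.

**Unitarity.** For each class of lifts $\sigma$ on $\partial Y$ that occurs, fix a reference pair $(N_0,\ell_0)$ ending on $(Y,\sigma)$. In relative bordism,
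$$[N_1\cup_Y\overline{N_2}]=[N_1\cup_Y\overline{N_0}]-[N_2\cup_Y\overline{N_0}].$$
The weights are multiplicative in fibrations, so
$$Z(N_1\cup_Y\overline{N_2})=\sum_\sigma w(\sigma)\,\psi_1(\sigma)\overline{\psi_2(\sigma)},\qquad \psi_i(\sigma)=\sum_{\ell\ \mathrm{rel}\ \sigma}w(\ell)\,\tau(N_i\cup_Y\overline{N_0},\,\ell\cup\ell_0).$$
This is (b).

**Unique Vacuum.** The lifts on $S^{d-1}$ form the connected space $\Phi$, so only one $\sigma$ occurs. Also $Z(D^{d+1})=|\Phi|>0$, where $|\cdot|$ denotes the total weight of a space. This is (c).

**Unbroken Symmetry.** For $g\in\mathbb H_k$, every phase in $Z(V_{k,g})$ equals 1. If $j\le\nu$, the sum is $|\mathrm{Map}(S^j,\Phi)|$. If $j>\nu$, the lifts on $S^k$ fiber over $\Phi$ with fiber $\Omega^k\Phi$, and the sum is $|\Phi|\,|\Omega^k\Phi|$. Neither answer depends on $g$, so $\mathbb H$ is unbroken. ∎

### 3.3 A Universal Extension

Choose a finitely generated free group $F$ and a homomorphism $F\to\pi_1X$ that is onto $\pi_1\mathcal B$. Let $W$ be a wedge with one sphere $S^k$ for each non-zero $g\in\mathbb H_k$, $2\le k\le\nu+1$. These data map the finite wedge of spheres $K=BF\vee W$ to $X$.

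Take the Moore–Postnikov factorization $K\to\mathcal C_F\to\mathcal B$ whose first map is $(\nu+1)$-connected. By (2.1) and the closure of $\mathbb H$,
$$\pi_i\,\mathcal C_F=\begin{cases}\pi_iK,& i\le\nu,\\ \mathbb H_{\nu+1},& i=\nu+1,\\ \pi_i\mathcal B,& i>\nu+1.\end{cases} \tag{3.4}$$
This is an extension. Indeed, $V_{k,g}$ lifts through $K$ for $2\le k\le\nu+1$, and there is no obstruction for other $k$. It is independent of the anomaly, but is usually not finite.

> **Statement 3.2: Homotopical Form of the Criterion.** The conditions of Statement 2.1 are also equivalent to:
>
> 4. Some finite-order representative of $\alpha$ is trivial on $\mathcal N(\mathcal C_F)$.

Section 4 proves $(2)\Rightarrow(4)$, and section 5 proves $(4)\Rightarrow(3)$. Together they complete the proofs of Statements 2.1 and 3.2.

## 4 Surgery to Heegaard Manifolds

For even $d$, set $\mathcal A=0$. For odd $d=2n-1$, let $\mathcal A\subseteq\Omega^{\mathcal B}_{2n}$ consist of the classes of closed $(n-1)$-connected manifolds that are parallelizable away from a point, with trivial background.

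> **Statement 4.1: Generators of the Obstruction.** We have $\mathcal N(\mathcal C_F)\subseteq\mathrm{Hg}+\mathcal A$. Every torsion element of $\mathrm{Hg}+\mathcal A$ lies in $\mathrm{Hg}$.

This gives $(2)\Rightarrow(4)$. Under (2), the restriction of $\alpha$ to torsion descends to the image of the torsion subgroup in $\Omega^{\mathcal B}_{d+1}/(\mathrm{Hg}+\mathcal A)$. Extend it to a character of this quotient valued in roots of unity. The result has finite order and is trivial on $\mathcal N(\mathcal C_F)$.

The rest of this section proves Statement 4.1.

### 4.1 Elementary Bordisms

Call a bordism between connected closed $d$-manifolds $M_0$ and $M_1$ **elementary** if it has the form
$$\big((M_0\times[0,1])\,\natural\,V_0\big)\cup\overline{\big((M_1\times[0,1])\,\natural\,V_1\big)},$$
with $V_0,V_1$ being $\mathbb H$-handlebodies. Such a bordism first adds connected summands and then removes some.

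A composite of elementary bordisms is elementary. Indeed, an addition takes place in a ball, which can be chosen away from a preceding removal, and the two operations then commute. Capping an elementary bordism with two $\mathbb H$-handlebodies gives an $\mathbb H$-Heegaard manifold.

> **Statement 4.2: Inserting a Spherical Defect.** Let $k\ge2$ and $g\in\mathbb H_k$. Glue $V_{k,g}$ to $M\times\{1\}\subset M\times[0,1]$ along an embedded $D^k_-\times S^j$ on which the backgrounds are identified, where $D^k_-\subset S^k$ is a hemisphere. The resulting bordism is elementary.

Split $V_{k,g}$ into $D^k_-\times D^{j+1}$ and $D^k_+\times D^{j+1}$. The first is a $(j+1)$-handle. The second is a $k$-handle attached along the belt sphere $S^{k-1}\times0$ of the first, with the product framing.

Push this attaching sphere radially off the first handle. It becomes a meridian of $S^j$ in $M$, which bounds a disk over which the framing extends. The $k$-handle can therefore be attached first, and it adds a summand $V_{k,g}$.

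The belt sphere of the $(j+1)$-handle is parallel to the attaching sphere of the $k$-handle. In the outgoing boundary it thus bounds a framed disk, parallel to the core of the $k$-handle. Read backwards, the $(j+1)$-handle also adds a summand $V_{k,g}$. ∎

### 4.2 Reduction to a Highly Connected Bordism

Let $K_0$ be the $\nu$-skeleton of $K$. Let $V$ be the handlebody that thickens $K_0$, with its lift to $\mathcal C_F$, and put $M=\partial V$. Call a lifted background on $M$ **tight** if $M\to\mathcal C_F$ is an isomorphism on $\pi_i$ for $i\le\nu$. The one induced from $V$ is tight, since $V$ is built from $M$ with cells of dimension at least $d+1-\nu\ge\nu+2$.

**Realizing the Classes $[g,y]$.** Take a tight background on $M$ and a generator $[g,y]$, so that $j\le\nu<k$. By tightness, its map $S^j\to\mathcal C_F$ factors up to homotopy through $M$. Since $2j<d$, we may take $S^j\to M$ to be an embedding.

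The homotopy gives a stable trivialization of the normal bundle. Since $k>j$, this comes from an actual trivialization. We obtain an embedding $D^k_-\times S^j\to M$ that matches the lifted backgrounds. Statement 4.2 then gives an elementary bordism whose relative class is $[g,y]$.

Its outgoing boundary is again $M$, with the lifted background changed only inside the tube. The complement of the tube surjects onto $\pi_iM$ for $i\le k-1$, hence for $i\le\nu$. So the new background is also tight.

**Closing Up.** Let $z\in\mathcal N(\mathcal C_F)$. Its relative class is a sum of generators $[g,y]$, since the negative of a generator is again one. Stacking the bordisms above gives an elementary bordism $T$ from $M$ to a tight copy $M^*$, such that $V\cup T$ has the same relative class as $z$.

By (3.1), $M^*$ bounds in $\mathcal C_F$. Hence there is a lifted bordism $U$ from $M^*$ to $M$. By (3.1) again, adding a closed lifted manifold to $U$ arranges that
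$$z=[N],\qquad N=V\cup T\cup U\cup\overline V . \tag{4.1}$$

We now use [14, Corollary 1]. If a connected structure space has a finite $\lfloor m/2\rfloor$-skeleton, interior surgeries make the structure map of a compact $m$-manifold $\lfloor m/2\rfloor$-connected, for $m\ge4$. Here $m=d+1$, $\lfloor m/2\rfloor=\nu+1$, and $K$ is such a skeleton. We may thus assume that both boundary inclusions satisfy
$$\pi_i(\partial_\pm U)\xrightarrow{\ \cong\ }\pi_iU,\qquad i\le\nu. \tag{4.2}$$
By (3.4), every $(\nu+1)$-sphere in $U$ has flux in $\mathbb H_{\nu+1}$, and $TU$ is stably trivial on it.

### 4.3 Even Dimensions

Let $d=2\nu+2$. Handle trading [18] states that in an $m$-dimensional bordism that is $r$-connected relative to one end, with $r\le m-4$, each handle of index $i\le r$ can be traded for one of index $i+2$. Applied from both ends of $U$, it leaves only handles of indices $\nu+1$ and $\nu+2$.

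By (4.2), the $(\nu+1)$-handles are attached along null-homotopic $\nu$-spheres. In dimension $2\nu+2$, general position makes these a standard unlink in a ball. Each handle therefore adds a boundary summand that is a $D^{\nu+2}$-bundle over $S^{\nu+1}$. This bundle is stably trivial and its rank exceeds the dimension of its base, so it is trivial. The summand is thus $V_{\nu+1,g}$ with $g\in\mathbb H_{\nu+1}$.

The same argument applies to the remaining handles from the other end. Hence $U$ is elementary and $N$ is an $\mathbb H$-Heegaard manifold.

### 4.4 Odd Dimensions

Let $d=2n-1$, so that $n=\nu+1\ge3$, and put $\Lambda=\mathbb Z[F]$. We use three results on free groups.

- Finitely generated projective $\Lambda$-modules are free [19].
- The Whitehead group of $F$ vanishes [20]. So h-cobordisms of dimension at least 6 with fundamental group $F$ are products.
- The map $L_{2n}(\mathbb Z)\to L_{2n}(\Lambda)$ of Witt groups of quadratic forms is an isomorphism [21].

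Recall also that $L_{2n}(\mathbb Z)$ is detected by the signature for even $n$ and by the Arf invariant for odd $n$.

**The Quadratic Form.** By (4.2) and Poincaré–Lefschetz duality, the modules $H_*(U,\partial_\pm U;\Lambda)$ are concentrated in degree $n$. They are finitely generated projective and dual to each other [22, §2], hence free.

By (4.2), $\pi_nU$ surjects onto both. It follows that the two maps from $H_n(U;\Lambda)$ to these modules have the same kernel, namely the radical of the intersection form. So spheres $e_i$ that give a basis of one module give a basis of the other, and their intersection matrix is invertible.

Since $TU$ is stably trivial on the $e_i$, they can be represented by immersions with trivial normal bundles. Their intersections and self-intersections define a class $\theta\in L_{2n}(\Lambda)$ [22, §5].

**The Case $\theta=0$.** After connected sum with copies of $S^n\times S^n$, the form has a hyperbolic basis. The Whitney trick realizes this basis by disjoint pairs of embedded framed spheres, each pair meeting once [22, §5]. So the stabilized bordism is
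$$U'\,\#\,r(S^n\times S^n),$$
where $U'$ is an h-cobordism and hence a product.

The background splits along the connected sum because $\pi_dX=0$. Each $S^n\times S^n$ has fluxes in $\mathbb H_n$ and is a union of two copies of $S^n\times D^n$. The remaining summand $V\cup T\cup U'\cup\overline V$ is also an $\mathbb H$-Heegaard manifold. Thus $z\in\mathrm{Hg}$.

**The General Case.** Forget the backgrounds for a moment. Cap off the boundary $M^*\cong M$ of $U\cup\overline V$ with the complement of $V$ in $S^{d+1}$, and call the result $N'$. This cap consists of one handle killing each sphere of $K_0\subset M^*$, together with a ball.

By the choice of the $e_i$, we have $U\cup\overline V\simeq\overline V\vee\bigvee_ie_i$. By (4.2), the inclusion of $K_0\subset M^*$ into this space is an isomorphism on $\pi_1$, and on homology through degree $\nu$. Therefore $N'$ minus a ball is homotopy equivalent to $\bigvee_ie_i$.

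So $N'$, with trivial background, represents an element of $\mathcal A$. Its quadratic form is the image of $\theta$ under the augmentation $\Lambda\to\mathbb Z$. By [21], the form of $U\,\#\,\overline{N'}$ is zero in $L_{2n}(\Lambda)$. The argument for $\theta=0$ now gives $z-[N']\in\mathrm{Hg}$.

**Torsion Classes.** Handlebodies embed in a sphere, so Heegaard manifolds have signature zero by Novikov additivity. It remains to show that $[N']\in\mathcal A$ lies in $\mathrm{Hg}$ whenever its signature vanishes.

- If $n$ is even, the class of $N'$ in $L_{2n}(\mathbb Z)$ is zero.
- If $n\equiv1\bmod4$, it is also zero. Otherwise $N'$ minus a ball would be bounded by the Kervaire sphere, which is exotic in dimensions $8m+1\ge9$ [23].
- If $n\equiv3\bmod4$, then $N'$ is a spin boundary. Spin bordism is detected by Stiefel–Whitney and $KO$-characteristic numbers [24]. The latter vanish in dimensions $8m+6$. The only possible Stiefel–Whitney number is the Euler characteristic mod 2, which vanishes.

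In the first two cases, apply the argument for $\theta=0$ to $N'$ minus two balls. This proves Statement 4.1. ∎

## 5 Passing to Finite Gauge Groups

We now replace $\mathcal C_F$ by a finite extension. In this section all homology and bordism groups are tensored with the profinite integers $\varprojlim\mathbb Z/m$. This operation is exact. It makes finitely generated groups compact, so inverse limits of such groups are exact too.

### 5.1 Faithful Towers

Consider maps of extensions $\mathcal C\to\cdots\to\mathcal C_2\to\mathcal C_1$. Call this tower **faithful** if
$$Q(\mathcal C)\to\varprojlim Q(\mathcal C_a)$$
is injective.

> **Statement 5.1: Descent.** If the tower is faithful and a finite-order $\alpha$ is trivial on $\mathcal N(\mathcal C)$, then it is trivial on $\mathcal N(\mathcal C_a)$ for large $a$.

The $\mathcal N(\mathcal C_a)$ are decreasing closed subgroups of a compact group, with intersection $\mathcal N(\mathcal C)$. The kernel of $\alpha$ is open and contains this intersection, so it contains one of them. ∎

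We will also use the following consequence of compactness.

$(*)$ An injection into an inverse limit stays injective after dividing the source by a finitely generated subgroup, and each term by the image of that subgroup.

### 5.2 Polynomial Functors

Let $\Gamma$ run through a cofinal sequence of finite quotients of $F$. Free groups are good in the sense of Serre [25]: for every finite module $A$,
$$\varinjlim H^i(\Gamma;A)=H^i(F;A). \tag{5.1}$$
The right side vanishes for $i\ge2$. In particular, the profinite completion of $F$ is torsion-free.

The obstructions to extending $BF\to X$ over $B\Gamma$ lie in $H^{k+1}(\Gamma;\pi_kX)$ with $k\ge2$. By (5.1) they can be removed in turn by enlarging $\Gamma$. Fix a finite quotient $G$ for which the extension exists, and use only those $\Gamma$ that map onto $G$.

A **colored set** is a set $I$ with a surjection to $G$. A morphism is a map covering a left translation of $G$. Thus $F$ and each $\Gamma$ are colored sets acting on themselves.

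> **Definition 5.1: Polynomial Functor.** A functor $P$ from colored sets to abelian groups has degree at most $D$ if the following holds. For every colored set $I$ and every set $J$ mapping to $G$, the group $P(I\sqcup J)$ is generated by the images of the $P(I\sqcup L)$ with $L\subseteq J$ and $|L|\le D$. It is polynomial if this holds for some $D$.

Choose a color-preserving map $J\to I$. For $x\in J$, let $\epsilon_x$ move $x$ to its image and fix everything else. These commuting idempotents decompose $P$ into its cross-effects [26],
$$P(I\sqcup J)=\bigoplus_{L\subseteq J,\ |L|\le D}P_L, \tag{5.2}$$
where $\epsilon_x$ acts on $P_L$ as 0 for $x\in L$ and as 1 otherwise. The summands are exact in $P$. Hence polynomial functors are closed under subfunctors, quotients and extensions. They are also closed under tensor and Tor products, for which the degrees add.

> **Statement 5.2: Comparison of Homology.** Let $P$ be polynomial and finitely generated on finite sets. Then
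> $$H_i(F;P(F))\to\varprojlim H_i(\Gamma;P(\Gamma))$$
> is injective for $i=0$ and bijective for $i\ge1$.

The proof adapts the shift argument from the theory of FI-modules [27].

**Constant Functors.** If $P$ is a fixed $G$-module, the map is bijective for all $i$. This follows by dualizing (5.1) for $P/mP$ and taking the limit over $m$.

**Shifted Functors.** Put $\Sigma P(I)=P(I\sqcup G)$. By (5.2),
$$\Sigma P(\Gamma)=P(G)\oplus\bigoplus_{\emptyset\ne L\subseteq\Gamma,\ |L|\le D}P_L,$$
and similarly for $F$. The first summand is constant, and the group permutes the others. A quotient map $q$ sends $P_L$ into $P_{q(L)}$, isomorphically if $q$ is injective on $L$.

Since $F$ is torsion-free, it acts freely on its non-empty finite subsets. So for $F$ the second summand has homology only in degree 0, with one $P_L$ for each orbit. Take finitely many subsets in distinct orbits. By residual finiteness, in a large $\Gamma$ they embed, have trivial stabilizers and remain in distinct orbits. This gives injectivity in degree 0.

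For finite $\Gamma$, Shapiro's lemma expresses the higher homology of the second summand through the stabilizers of the sets $L$. A stabilizer acts freely on $L$, so it has order at most $D$. The completion of $F$ is torsion-free. By compactness, each $\Gamma$ is therefore covered by some $\Gamma'$ whose elements of order at most $D$ all map to 1. The transition map from $\Gamma'$ to $\Gamma$ kills this higher homology, and its limit is zero. The statement thus holds for $\Sigma P$.

**Induction.** Since $I\sqcup G$ retracts onto $I$, there is an exact sequence
$$0\to P\to\Sigma P\to\Delta P\to0 .$$
The group $\Delta P(I\sqcup J)$ is generated by those $P(I\sqcup L)$ for which $L\subseteq J\sqcup G$ has at most $D$ elements and meets $G$. So $\Delta P$ has degree at most $D-1$, and vanishes if $D=0$. Induction on $D$ and the five lemma finish the proof. ∎

### 5.3 Making the Fundamental Group Finite

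**The Tower.** Let $\widetilde{\mathcal B}$ be the universal cover of the homotopy pullback $\mathcal B\times_{B\pi_1\mathcal B}BG$. The map $BG\to X$ gives an equivariant map $EG\to\widetilde{\mathcal B}$.

For a colored set $I$, attach to $EG$ one copy of $W$ for each element of $I$, at the vertex given by its color. Map that copy to $\widetilde{\mathcal B}$ by the corresponding translate of a fixed lift of $W\to\mathcal B$. Let $E(I)\to\widetilde{\mathcal B}$ be the functorial Moore–Postnikov stage of the resulting map, in the same degree as in (3.4). Taking homotopy quotients, define
$$\mathcal C_\Gamma=E(\Gamma)_{h\Gamma}\ \to\ \mathcal B_\Gamma=\widetilde{\mathcal B}_{h\Gamma}\ \to\ \mathcal B .$$
Then $\mathcal C_\Gamma$ is the extension of section 3.3 with $K$ replaced by $B\Gamma\vee W$. Using $F$ in place of $\Gamma$ returns $\mathcal C_F$.

**Polynomiality.** For $i>\nu$, the group $\pi_iE(I)$ is constant. For $i\le\nu$ it equals $\pi_i(\bigvee_IW)$. Hilton's theorem [28] expresses this group through iterated Whitehead products, and each product that contributes involves fewer than $i$ spheres. So every $\pi_iE$ is polynomial.

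By (5.2) and the Künneth theorem, each homology group of $K(\pi_iE,i)$ is polynomial. The Serre spectral sequences of the Postnikov tower give the same for $E$. The Atiyah–Hirzebruch spectral sequence then shows that each $\Omega_q(\widetilde{\mathcal B},E)$ is polynomial. All these groups are finitely generated when $I$ is finite.

**Faithfulness.** The generators $[g,y]$ with $j\ge2$ are simply connected, as are their boundaries. They therefore come from the subfunctor $S'\subseteq\Omega_{d+1}(\widetilde{\mathcal B},E)$ generated by such manifolds. We also write $S'$ for its images. Put
$$P=\Omega_{d+1}(\widetilde{\mathcal B},E)/S',\qquad P'=\Omega_d(\widetilde{\mathcal B},E).$$
Consider the spectral sequence
$$H_p\big(\Gamma;\Omega_q(\widetilde{\mathcal B},E(\Gamma))\big)\Rightarrow\Omega_{p+q}(\mathcal B_\Gamma,\mathcal C_\Gamma).$$
For $F$ it has only the columns $p=0,1$. By Statement 5.2, so does its limit over $\Gamma$. Both for $F$ and in the limit, we obtain an exact sequence
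$$0\to H_0(\Gamma;P(\Gamma))\to\Omega_{d+1}(\mathcal B_\Gamma,\mathcal C_\Gamma)/S'\to H_1(\Gamma;P'(\Gamma))\to0 .$$
By Statement 5.2 again, the middle group for $F$ injects into the limit.

Next use the exact sequence of the triple,
$$\Omega_{d+2}(\mathcal B,\mathcal B_\Gamma)\to\Omega_{d+1}(\mathcal B_\Gamma,\mathcal C_\Gamma)/S'\to\Omega_{d+1}(\mathcal B,\mathcal C_\Gamma)/S'\to\Omega_{d+1}(\mathcal B,\mathcal B_\Gamma).$$
The outer groups for $F$ agree with their limits, by the constant case applied to $\Omega_q(\widetilde{\mathcal B})$. The four lemma shows that the third group for $F$ injects into its limit.

It remains to divide by the generators $[g,y]$ with $j=1$. A pair of pants shows that they are additive in $y\in\pi_1\Phi$. This group is an extension of $\ker(\Gamma\to\pi_1\mathcal B)$ by a quotient of the finite group $\pi_2\mathcal B$. For $F$ it is therefore finitely generated, and it surjects onto the corresponding group for each $\Gamma$. By $(*)$, the tower $\mathcal C_\Gamma$ is faithful.

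### 5.4 Making the Higher Gauge Groups Finite

By Statement 5.1, we now have an extension $\mathcal C$ with $\alpha$ trivial on $\mathcal N(\mathcal C)$. Its fiber has finite $\pi_1$ and finitely generated homotopy groups. If it is not finite, let $i\ge2$ be the largest degree in which $A=\pi_i\Phi$ is infinite.

We use the standard fact [29, §6] that, for finitely generated $A$ and finite coefficients,
$$\varinjlim_mH^*\big(K(A/mA,i)\big)=H^*\big(K(A,i)\big),$$
where $m$ runs through the factorials.

In the Postnikov tower of $\mathcal C$ over $\mathcal B$, reduce the Postnikov class of stage $i$ modulo $m$. By the Serre spectral sequence, the cohomology of that stage with finite local coefficients is the direct limit of the cohomologies of the reduced stages. The next Postnikov class has finite coefficients. It therefore descends for some $m$, and by pullback for all larger $m$. This defines the next reduced stage, whose cohomology has the same limit property.

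Continuing up the tower gives extensions $\mathcal C\to\mathcal C_m$. Their fibers have $A$ replaced by $A/mA$, with all other homotopy groups unchanged.

All spaces involved have finite type, so the Atiyah–Hirzebruch spectral sequence gives
$$\Omega_{d+1}(\mathcal B,\mathcal C)\cong\varprojlim\Omega_{d+1}(\mathcal B,\mathcal C_m).$$
The maps on homotopy groups of the fibers are onto, so the finitely generated group $S(\mathcal C)$ maps onto each $S(\mathcal C_m)$. By $(*)$ this tower is faithful, and Statement 5.1 lets us replace $\mathcal C$ by some $\mathcal C_m$.

After fewer than $\nu$ such replacements, the extension is finite. Statement 3.1 now gives $(4)\Rightarrow(3)$. This completes the proofs of Statements 2.1 and 3.2. ∎

## 6 Applications

### 6.1 Electric and Magnetic Symmetries of Gauge Theories

Consider a non-abelian gauge theory whose gauge group has fundamental group $\mathcal Z$. It has an electric 1-form symmetry $G^{(1)}$ and a magnetic $(d-3)$-form symmetry given by the Pontryagin dual $\widehat{\mathcal Z}$. Their mixed anomaly is [1, §4.2.4]
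$$\alpha=\exp\Big(\pm2\pi i\int B^m_{d-2}\cup\mathrm{Bock}(B^e_2)\Big), \tag{6.1}$$
where the Bockstein belongs to an extension $0\to\mathcal Z\to\mathcal X\to G^{(1)}\to0$.

Take subgroups $H^e\subseteq G^{(1)}$ and $H^m\subseteq\widehat{\mathcal Z}$. Restricting to $H^e$ and pushing forward along $\mathcal Z\to\widehat{H^m}$ gives
$$0\to\widehat{H^m}\to\mathcal X_H\to H^e\to0 . \tag{6.2}$$

> **Statement 6.1: Allowed Confinement Patterns.** A gapped phase with anomaly (6.1) and with $H^e$ and $H^m$ unbroken exists if and only if (6.2) splits.

For two equal cyclic groups, both fully unbroken, the obstruction is due to Hsin and Chen [7].

**Necessity.** Take $x\in H^e$ and $g\in H^m$, both annihilated by an integer $s$. The boundary $M$ of $V_{d-2,g}\natural V_{2,x}$ is a connected sum of two copies of $S^2\times S^{d-2}$. Call their 2-spheres $e_1$ and $e_2$. Then $B^m$ is Poincaré dual to $g\otimes e_1$, and $B^e$ has flux $x$ on $e_2$.

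The manifold $M$ also bounds a thickening of $e_1\vee e_2$. Sliding one handle $s$ times over the other gives a diffeomorphism with $e_1\mapsto e_1+se_2$ and $e_2\mapsto e_2$, which preserves both backgrounds. In its mapping torus, $e_1$ sweeps out a 3-chain $c$ with $\partial c=se_2$, and we take $B^m$ dual to $g\otimes c$. The anomaly evaluates to $g(s\tilde x)^{\pm1}$, where $\tilde x\in\mathcal X$ lifts $x$.

This must equal 1 for all $g\in H^m$ annihilated by $s$. So the image of $s\tilde x$ in $\widehat{H^m}$ is divisible by $s$, and $x$ has a lift to $\mathcal X_H$ annihilated by $s$. Applying this to a generator of each cyclic factor of $H^e$ splits (6.2).

**Sufficiency.** Let $N=V\cup_M\overline{V'}$ be an $\mathbb H$-Heegaard manifold. The homology of $M$ is torsion-free, so all Bocksteins vanish on $M$.

The classes $B^e$ mod $H^e$ and $B^m$ mod $H^m$ vanish on $V$ and $V'$. By Mayer–Vietoris, each background is the sum of a class valued in the unbroken subgroup and a coboundary from $M$. Terms containing a coboundary reduce to integrals over $M$ involving a Bockstein, so they vanish. The remaining term is the anomaly associated with (6.2), which vanishes if that sequence splits. Statement 2.1 now applies. ∎

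> **Example 6.1: Gauge Group $SU(q)/\mathbb Z_l$.** For the pure gauge theory, take $H^e=\mathbb Z_a$ with $a\mid q/l$ and $H^m=\mathbb Z_b$ with $b\mid l$. Then $\mathcal X_H=\mathbb Z_{ab}$. The anomaly (6.1) allows these subgroups to be unbroken together exactly when $\gcd(a,b)=1$.

### 6.2 1-Form Symmetries and Confinement

> **Statement 6.2: Dependence on the Dimension.** Consider spin theories with a finite 1-form symmetry $A$.
>
> - For $d=4,5$, a gapped phase with $A$ unbroken exists if and only if the anomaly vanishes.
> - For $d\ge6$, every anomaly given by a class in $H^{d+1}(K(A,2);U(1))$ is carried by a gapped phase with $A$ unbroken.

Here $\mathcal B=K(A,2)\times B\mathrm{Spin}$. We may take $F=1$, so $K$ is a wedge of $r$ two-spheres. We use Statement 3.2 and (3.2).

**The Case $d=4$.** By (3.4), $\mathcal C_F=\mathcal B$, so $\alpha$ must vanish.

**The Case $d\ge6$.** The map $\mathcal C_F\to K(A,2)$ factors through $K(\mathbb Z^r,2)$. There the anomaly is a combination of monomials in integral degree-2 classes $b_i$. For even $d$ it vanishes by degree. For odd $d\ge7$, the map $K\to\mathcal C_F$ is 4-connected, so it is injective on $H^4$. Hence $b_ib_j=0$ on $\mathcal C_F$, and the anomaly vanishes there too.

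**The Case $d=5$.** Now $\mathcal C_F=K(\mathbb Z^r,2)\times B\mathrm{Spin}$. We must show that
$$\Omega_6^{\rm Spin}(K(\mathbb Z^r,2))\to\Omega_6^{\rm Spin}(K(A,2))$$
is onto. Working one prime at a time, we may assume that $A$ is a $p$-group and that $r$ is its number of cyclic factors.

We have $H_3(K(A,2))=0$, and for $i\le3$ the group $H_{2i}(K(A,2))$ is the $i$-th divided power of $A$ [26]. So the map is onto on $H_2$, $H_4$ and $H_6$. For odd $p$, the Atiyah–Hirzebruch spectral sequence gives the claim at once.

For $p=2$, the map is also an isomorphism on $H_4(-;\mathbb Z_2)$. In the source, the only differential leaving total degree 6 is $d_2:H_6\to H_4(-;\mathbb Z_2)$. The map is therefore onto on $E^\infty_{6,0}$, $E^\infty_{4,2}$ and $E^\infty_{2,4}$. It remains to show that $E^3_{5,1}=0$ in the target.

The differentials $d_2$ into and out of this entry are dual to $Sq^2$, the first after reduction mod 2 [30]. So it suffices to show that any $u\in H^5(K(A,2);\mathbb Z_2)$ with $Sq^1Sq^2u=Sq^3u=0$ lies in $Sq^2H^3$.

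Through degree 8, the mod 2 cohomology is polynomial on degree-2 classes $x_i$, their (higher) Bocksteins $y_i$, and the classes $Sq^2y_i$ [31]. Modulo $Sq^2H^3$, which is killed by $Sq^3$, we have $u=\sum c_{ij}x_iy_j$. Then
$$Sq^3u=\sum c_{ij}\big(x_iy_j^2+Sq^1x_i\,Sq^2y_j\big).$$
The monomials $x_iy_j^2$ are independent of each other and of the remaining terms, so all $c_{ij}$ vanish. ∎

### 6.3 2-Group Symmetries in 4d

> **Statement 6.3: The 4d Criterion.** In $d=4$, a finite 2-group symmetry can be fully unbroken in a gapped phase if and only if $\alpha$ is trivial, for every background, on closed 5-manifolds with $w_2=0$ and free fundamental group.

Equation (3.2) applies. Surgery makes any closed $\mathcal C_F$-manifold have fundamental group $F$. It also has $w_2=0$, because $H^2(\mathcal C_F;\mathbb Z_2)$ injects into $H^2(K;\mathbb Z_2)$.

Conversely, a background on a manifold with free fundamental group lifts to $\mathcal B_F$. By (2.1) and (3.4), $\mathcal C_F$ is either $\mathcal B_F$ itself or is obtained from it by trivializing $w_2$. So the background lifts to $\mathcal C_F$ when $w_2=0$. ∎

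> **Example 6.2: 0-Form Symmetries.** With no 1-form symmetry, $\mathcal C_F$ fibers over the graph $BF$ with fiber $B\mathrm{Spin}$. Since $\Omega_5^{\rm Spin}=0$ and $\Omega_4^{\rm Spin}$ is generated by $K3$, the only test manifolds are $K3\times S^1$ with a holonomy around the circle. This recovers the obstruction of [5] and its completeness, proved in [13].

### 6.4 Product Anomalies

Take $r\ge2$ independent $\mathbb Z_q$ symmetries, with backgrounds $B^{(i)}$ whose degrees sum to $d+1$, and let
$$\alpha=\exp\Big(\frac{2\pi i}{q}\int B^{(1)}\cup\cdots\cup B^{(r)}\Big).$$

> **Statement 6.4: Number of Factors.** A gapped phase with this anomaly and all symmetries unbroken exists if and only if $r\ge4$.

Cup products vanish on a handlebody. For $r\ge4$, the integrand on $V\cup\overline{V'}$ is thus the product of a class vanishing on $V$ and a class vanishing on $V'$. Such a product is zero.

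For $r=2$, the anomaly is non-trivial on the Heegaard manifold $S^a\times S^b$, where $a,b$ are the degrees.

For $r=3$, with degrees $a\le b\le c$, it is non-trivial on $S^a\times S^b\times S^c$. This is also a Heegaard manifold. Let $Y$ be $S^a\times S^b$ minus a ball, so that
$$S^a\times S^b\times S^c=(Y\times D^c_-)\cup(D^{a+b}\times S^c)\cup(Y\times D^c_+).$$
The two handles of $Y$ are attached along a Hopf link, which becomes trivial after multiplying by $D^c$. So the outer pieces are handlebodies. The middle piece is attached as in Statement 4.2. ∎

> **Example 6.3: An Obstruction Beyond the Mapping Tori of [4].** Take $d=6$ and degrees $(2,2,3)$. A mapping torus of $S^3\times S^3$ has $H^2=0$, and one of $S^1\times S^5$ has $H^3=0$. On a mapping torus of $S^2\times S^4$, the integral reduces to a product of three degree-2 classes on the fiber, which vanishes. So this anomaly passes the test of [4]. It is also trivial on $S^5$-bundles over surfaces, where $H^3=0$. It nevertheless excludes a symmetric gapped phase, because it is non-trivial on $S^2\times S^2\times S^3$.
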